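# Beyond weight collapse: The ensemble size needed for Bayesian filtering in large scale systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** The particle filter fails unless its ensemble grows exponentially with the system dimension $d$, and this is often read as a limit on all fully Bayesian data assimilation. We determine the ensemble size needed by the best possible method. For state-space models with black-box Lipschitz dynamics and Gaussian noise, its logarithm is $\min(\Lambda,d)$ up to logarithmic factors, where $\Lambda$ is the log-Sobolev constant of the state in units of the model noise. In particular, for bounded $\Lambda$, an ensemble of size $\exp(O(\log^4(dT/\delta)))$ gives the entire $d$-dimensional filter to within $\delta$ in total variation for $T$ cycles. No locality, sparsity or low intrinsic dimension is assumed. The constant $\Lambda$ is bounded for any fixed number of cycles, and it is bounded over all horizons for contractive dynamics and for some chaotic systems. The lower bound applies to every method, even one using adaptive runs and Jacobians. For dynamics with Lipschitz constant $L>1$, it follows that the worst-case requirement first reaches $\exp(d^{1-o(1)})$ at lead time $\log d/(2\log L)$. The results count model runs, and do not bound the arithmetic in the analysis step.

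## 1. Introduction

In weather and ocean forecasting, the prior distribution of the state is not available as a formula. It is defined by a large numerical model, and is explored by running that model a limited number of times. The resulting ensemble must then be combined with millions of observations. A basic question is how many runs are needed to obtain the Bayesian posterior.

For the particle filter the answer is known. Bengtsson, Bickel and Li [3] showed that the largest importance weight tends to one in high dimension. They concluded that accurate estimation of high-dimensional densities calls for an essentially exponential ensemble; see also [23]. The optimal proposal does not change this scaling [24], and the cost of importance sampling is now understood in considerable generality [1, 7]. All of these results concern methods that reweight the ensemble.

The known ways around the collapse rely on special structure. The block particle filter of [21] has dimension-free error for local marginals of weakly interacting lattice systems. Tempering is stable for product targets [4], and the polynomial bounds of [11] treat observations of fixed dimension. Localized ensemble Kalman filters are accurate for linear, weakly coupled dynamics [9]. Moment-matching and transport filters [15, 17] apply more widely, but convergence of such a filter to its large-ensemble limit does not give a bound on the ensemble size needed to approximate the Bayes filter.

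Here we allow any method. Let $\Lambda$ be the log-Sobolev constant of the state, which for a Gaussian state is its largest variance in any one direction. We show that the required ensemble size $n$ satisfies
$$\log n\asymp\min(\Lambda,d)\qquad\text{up to logarithmic factors.}$$
Weight collapse is governed by a sum over all observed directions, whereas this requirement is governed by the worst single direction. For a single update with a Lipschitz forecast model, a quasi-polynomial ensemble therefore suffices.

To our knowledge the upper bound is new even without observations, where it concerns estimation of the law of a Lipschitz image of a Gaussian vector plus noise. Existing rates for such generative models depend on a low-dimensional latent structure [6], and the quasi-polynomial bound of [10] requires the noiseless signal to be covered by few balls of small radius. Regression of Lipschitz functions under log-concave measures is studied in [5]. Regression alone does not solve our problem, since we need accuracy in total variation rather than per coordinate.

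Section 2 gives the model and two examples. Section 3 develops the upper bound, first for a free-running ensemble and then for a cycled filter. Section 4 gives the lower bound, and Section 5 discusses what remains open. Proofs are collected in the Appendix.

## 2. Model setting and motivation

### *2.1. Model setting*

The state and the data take values in $\mathbb R^d$ and satisfy
$$X_k=f_k(X_{k-1})+\xi_k,\qquad Y_k=h_k(X_k)+\varepsilon_k,\qquad k=1,\dots,T. \tag{1}$$
The noise vectors are *iid* $N(0,I_d)$ and independent of $X_0\sim N(m_0,\Sigma_0)$, where $\Sigma_0\succeq I_d$. Other nonsingular noise covariances are handled by rescaling, and fewer observations by padding $h_k$ with zeros. The initial law and the $h_k$ are known. The $f_k$ are accessible only by running the model. The target is the filter
$$\pi_k=P(X_k\in\cdot\mid Y_1,\dots,Y_k),$$
and error is measured by $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$.

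A law satisfies the log-Sobolev inequality LSI($c$) if, for all locally Lipschitz, square integrable $\varphi$,
$$\mathrm{Ent}(\varphi^2):=E\varphi^2\log\varphi^2-E\varphi^2\log E\varphi^2\le 2c\,E\|\nabla\varphi\|^2 .$$
It has Poincaré constant $c$ if $\mathrm{Var}\,\varphi\le cE\|\nabla\varphi\|^2$ for all such $\varphi$. We use the following standard facts [2].

- $N(m,\Sigma)$ satisfies LSI($\|\Sigma\|_{\rm op}$).
- An $L$-Lipschitz map multiplies the constant by at most $L^2$, and constants add under convolution.
- LSI($c$) implies Poincaré constant $c$. It also implies $Ee^{t(\varphi-E\varphi)}\le e^{ct^2/2}$ for 1-Lipschitz $\varphi$.

For known constants $L$ and $R,\Lambda\ge1$, we assume:

A1. The maps $f_k,h_k$ are $L$-Lipschitz, $h_k(0)=0$, and $E\|X_k\|^2\le R^2$ for $0\le k\le T$.

A2. The law of $X_k$ satisfies LSI($\Lambda$) for $0\le k<T$.

Given an accuracy $0<\delta\le1/2$, put
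$$\ell=\log(2dTR\Lambda/\delta).$$
The letter $C$ denotes constants depending only on $L$, and $C_0$ denotes absolute constants. We write $\gamma_s$ for $N(0,sI_d)$ or its density, and $P_s\varphi=\varphi*\gamma_s$. For signed measures, $|\lambda|$ is the total variation norm, $\lambda_+$ the positive part, and $\lambda\wedge\sigma$ the minimum.

### *2.2. Motivating examples*

Assumption A2 always holds for some $\Lambda$. If $\Sigma_0=I_d$, the facts above give it with
$$\Lambda=\Lambda_T:=\sum_{j=0}^{T-1}L^{2j}. \tag{2}$$
This does not involve $d$. It is bounded for a fixed number of cycles, and for all $T$ if the dynamics are contractive. The case $T=1$, $f_1=0$, $h_1(x)=x$ is the Gaussian experiment of [3], in which the weights already collapse.

The bound (2) can be very pessimistic. Let $\phi:\mathbb R\to\mathbb R$ be the continuous map which, after the probability integral transform of $N(0,2)$, is the identity outside $[1/4,3/4]$ and a three-piece zigzag with slopes $\pm3$ inside. It is Lipschitz and preserves $N(0,2)$. Apply it to each coordinate, and put $f_k(x)=2^{-1/2}O_k\phi(x)$ with arbitrary orthogonal matrices $O_k$.

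If $X_0\sim N(0,2I_d)$, then every $X_k$ has this law, so A2 holds with $\Lambda=2$ for all $T$. This system has no spatial locality. It is also chaotic, since $E\log|\det\nabla f_k(X_{k-1})|=\frac d2\log\frac32>0$.

## 3. The sufficiency of sub-exponential ensembles

A modest ensemble contains no member close to the truth, but it estimates moments of low order accurately. Our main observation is that moments of order $\log d$ determine the law of a noisy signal, provided the signal is narrow in every direction compared with the noise. The basic tool is the following lemma.

**Lemma 3.1.** *Let $U\in\mathbb R^q$ have Poincaré constant $\rho$, and let $W\sim N(0,I_q)$ be independent of $U$. For every square integrable $\varphi(U)$ and every integer $D\ge1$, there is a polynomial $b$ of degree less than $D$ with*
$$E\big(E[\varphi(U)\mid U+W]-b(U+W)\big)^2\le D!\,\rho^D\,\mathrm{Var}\,\varphi(U).$$

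The dimension $q$ does not appear in the bound. The proof iterates the Poincaré inequality after subtracting a suitable polynomial, a device used for mixture models in [19]. Related results on polynomial approximation and moment matching after Gaussian smoothing are given in [14, 16].

**Proposition 3.2.** *Let $U,U'\in\mathbb R^q$ have Poincaré constant $1/(2D)$, and let $E\|U\|^2,E\|U'\|^2\le r^2$ with $r\ge1$. Suppose that $|EU^\alpha-EU'^\alpha|\le\Delta$ for all multi-indices with $|\alpha|\le2D$. Then the laws of $U+W$ and $U'+W$ satisfy*
$$\mathrm{TV}^2\le q\,2^{-D}+(2qrD)^{C_0D}\Delta .$$

The forecast distribution is much too wide for this result to apply directly. We next show how to apply it conditionally.

### *3.1. A single transition*

Fix
$$\theta=\frac{\delta}{24T^2},\qquad D=\Big\lceil\log_2\frac{32d}{\theta^4}\Big\rceil,\qquad s=\frac1{6(1+L)^2D},\qquad c=(1+L^2)\Lambda .$$
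Split the model noise as $\xi_k=\sqrt{1-s}\,\xi_k'+\sqrt s\,V_k$, with independent standard Gaussian parts. Let
$$S_k=f_k(X_{k-1})+\sqrt{1-s}\,\xi_k',\qquad\text{so that}\qquad X_k=S_k+\sqrt s\,V_k .$$
Split $X_0$ in the same way, with $S_0\sim N(m_0,\Sigma_0-sI_d)$. Put $h_0=0$, so that $Y_0$ is pure noise.

Given the past and $S_k=z$, the pair $(Y_k,S_{k+1})$ has law $Q_{f_{k+1}}(z,\cdot)$, where
$$Q_f(z,\cdot)=\text{law of }\Big(h_k(z+\sqrt sV)+\varepsilon,\ f(z+\sqrt sV)+\sqrt{1-s}\,\xi'\Big).$$
This is a narrow signal plus Gaussian noise, so it is determined by its moments. As functions of $z$, those moments have been smoothed by $P_s$. A log-Sobolev inequality for $S_k$ confines such functions, up to a small error, to a space of low dimension.

Let $\mathcal F$ be the set of $L$-Lipschitz maps with $\|f(0)\|\le(1+L)R$. By A1 it contains every $f_k$. Let $\mathcal N$ be the set of laws on $\mathbb R^d$ that have a density, satisfy LSI($c$), and have second moment at most $R^2/\theta$.

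**Proposition 3.3.** *There is an integer $M$, with $\log M\le C\min(\Lambda,d)\ell^4$, for which the following holds. Fix $k$ and $\nu\in\mathcal N$, and let $S\sim\nu$ and $X=S+\sqrt sV$. There is a function $\Phi$ with values in $\mathbb R^M$, not depending on $f$, such that for all $f,\tilde f\in\mathcal F$:*

(i) *$E\|\Phi(S,X,f(X))\|^2\le M$;*

(ii) *with $\mu(f)=E\Phi(S,X,f(X))$,*
$$\|\mu(f)-\mu(\tilde f)\|\le 1/M\quad\text{implies}\quad\int\mathrm{TV}\big(Q_f(z,\cdot),Q_{\tilde f}(z,\cdot)\big)\,\nu(dz)\le\theta^2 .$$

Thus $M$ ensemble averages determine the transition. They need not determine $f$.

### *3.2. Free-running ensembles*

Suppose we are given $n$ independent simulations of $(X_k,Y_k)_{1\le k\le T}$ from (1), independent of the actual data.

**Theorem 3.4.** *Assume A1 and A2, and let*
$$\log n\ge C\min(\Lambda,d)\,\ell^4 . \tag{3}$$
*There is a rule that selects surrogate dynamics $\hat f_1,\dots,\hat f_T$ from the simulations, such that the Bayes filter $\hat\pi_k$ of the surrogate, applied to the actual data, satisfies*
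$$\max_{k\le T}E\,\mathrm{TV}(\hat\pi_k,\pi_k)\le\delta .$$

No stability of the filter is assumed, yet for fixed $\Lambda$ the horizon enters (3) only through $\log T$. The proof bounds the metric entropy of the class of models and then uses the minimum distance estimator of [25].

Taking $T=1$ and $h_1=0$ gives a result on density estimation.

**Corollary 3.5.** *Let $Z,W$ be independent $N(0,I_d)$, and let $f$ be an unknown $L$-Lipschitz map with $\|f(0)\|\le d$. The law of $f(Z)+W$ can be estimated to expected total variation error $\delta$ from $\exp(C\log^4(2d/\delta))$ independent samples.*

### *3.3. Cycled ensembles*

In practice the ensemble is redrawn near the current analysis, which can be much narrower than the unconditional law of the state. The corresponding assumption is:

A2′. Almost surely, $\pi_k$ satisfies LSI($\Lambda$) for $0\le k<T$.

We define a recursive filter that carries an unnormalized measure $\lambda_k$ for $S_k$. Start with the law of $S_0$, and pass from $\lambda_k$ to $\lambda_{k+1}$ as follows.

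1. Choose $\nu\in\mathcal N$ to maximize, to within $\theta|\lambda_k|$, the mass of $\lambda_k'=\lambda_k\wedge(|\lambda_k|\nu/\theta)$.
2. Draw $n$ independent pairs $(S,X)$ as in Proposition 3.3, and average $\Phi(S,X,f_{k+1}(X))$. Choose $\hat f\in\mathcal F$ with $\mu(\hat f)$ at distance less than $1/(2M)$ from this average. Take $\hat f=0$ if there is none.
3. Let $\lambda_{k+1}$ be the density of $\int Q_{\hat f}(z,\cdot)\lambda_k'(dz)$ in its first argument, evaluated at the observed $Y_k$.

The output $\hat\pi_k$ is obtained by multiplying $\lambda_k*\gamma_s$ by the likelihood of $Y_k$ and normalizing. It is arbitrary if $\lambda_k=0$.

**Theorem 3.6.** *Under A1, A2′ and (3), this filter uses $n$ model evaluations per cycle and satisfies $\max_{k\le T}E\,\mathrm{TV}(\hat\pi_k,\pi_k)\le\delta$.*

We next show that the factor $\min(\Lambda,d)$ cannot be removed from either theorem.

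## 4. A lower bound for all filters

An *$n$-run procedure* is any randomized rule that sees the data and evaluates the dynamics, together with their full Jacobian, at no more than $n$ adaptively chosen points. Its computing power is unlimited. The definition covers particle filters, ensemble Kalman filters, variational methods, gradient-based Markov chain Monte Carlo, and trained emulators.

**Theorem 4.1.** *Fix $0<\beta\le1$. Let $T=1$, $X_0\sim N(0,\Lambda I_d)$ and $h_1(x)=\beta x$. Suppose that, as $d\to\infty$,*
$$\log(nd)=o\big(\min(\Lambda,d)/\log d\big).$$
*For every sequence of $n$-run procedures with outputs $\hat X$, there are smooth 1-Lipschitz maps $f_1$, with $\sup\|f_1\|\le d$, such that*
$$\frac1d\|X_1-E(X_1\mid Y_1)\|^2\xrightarrow{P}\frac1{1+\beta^2},$$
*while*
$$P\Big(\frac1d\|X_1-\hat X\|^2\le t\Big)\to0\qquad\text{for every }t<\frac1{\beta^2}.$$

The error $1/(1+\beta^2)$ is what one would attain by knowing $X_0$ exactly. The error $1/\beta^2$ is that of the raw observation $Y_1/\beta$. So the Bayes filter gains as much as possible from the model, and the procedure gains nothing. The proof uses a random nonlinear code, together with Gaussian conditioning on adaptive queries as in [22].

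The two bounds together describe the effect of lead time. Let $n^*$ be the least $n$ for which some $n$-run procedure achieves $E\,\mathrm{TV}(\hat\pi_T,\pi_T)\le1/4$ for all models with $X_0\sim N(0,I_d)$, with $L$-Lipschitz $f_k$ satisfying $\|f_k(0)\|\le d$, and with known 1-Lipschitz $h_k$ satisfying $h_k(0)=0$.

**Corollary 4.2.** *Fix $L$ and $t>0$, and let $d\to\infty$.*

(i) *If $L<1$, then $\log n^*=O(\log^4(dT))$, uniformly in $T$.*

(ii) *If $L=1$ and $T=d^{t+o(1)}$, then $\log n^*=d^{\min(t,1)+o(1)}$.*

(iii) *If $L>1$ and $T\sim t\log d/\log L$, then $\log n^*=d^{\min(2t,1)+o(1)}$.*

## 5. Discussion

The collapse found in [3] is a property of importance weights. A far smaller ensemble already contains the information needed for the full posterior. An exponential requirement on all methods appears only when the log-Sobolev constant reaches order $d$, up to logarithms, in units of the model noise. Unstable dynamics can produce this in a time of order $\log d$.

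The upper bounds do not give a practical algorithm. The surrogate is found by exhaustive search, and we have not bounded the cost of its Bayes update. Posterior sampling is known to be cryptographically hard for some generative priors [13], so an efficient analysis step may well need further structure. Lemma 3.1 identifies one favorable case: when the prior is narrow relative to the noise, posterior means are close to polynomials of logarithmic degree in the data.

Three further questions remain. The upper and lower bounds on $\log n$ differ by logarithmic factors. Our proofs need nonsingular Gaussian model noise. Finally, the hard systems in Corollary 4.2 are unobserved while their uncertainty grows, and we do not know the corresponding threshold when every coordinate is observed at every step.

## Appendix

We first state two lemmas on Gaussian smoothing, whose proofs are given at the end. In both, $\nu$ satisfies LSI($c$) on $\mathbb R^d$, with $c\ge1$ and $0<s\le1$. The first is a known form of the hypercontractivity of Gross [12]; compare [8].

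**Lemma A.1.** *For $u>0$, the operator $P_s$ is a contraction from $L^{1+u}(\nu*\gamma_s)$ to $L^{1+u(1+s/c)}(\nu)$.*

The second converts this into a bound on the number of large singular values. See [20] for related spectral estimates.

**Lemma A.2.** *For $0<\eta\le1/2$, there is a subspace $\mathcal V\subset L^2(\nu)$ with*
$$\log\dim\mathcal V\le C_0\,\frac cs\,\log\frac{2dc}s\,\log\frac1\eta$$
*such that every $P_s\varphi$ is within $\eta\|\varphi\|_{L^2(\nu*\gamma_s)}$ of $\mathcal V$.*

### *Proof of Lemma 3.1*

Put $Y=U+W$. A Poincaré inequality implies that all moments are finite. Let $\psi(Y)$ be square integrable and orthogonal to all polynomials in $Y$ of degree less than $D$. Put $u(x)=E\psi(x+W)$. This function is smooth, because $\psi(x_0+\cdot)$ is square integrable under the Gaussian law for some $x_0$.

Expand $\psi(U+W)$ in Hermite polynomials of $W$, with $U$ fixed. The component of degree $j$ has mean square
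$$a_j=E\|\nabla^ju(U)\|^2/j!,$$
where the norm is the Hilbert–Schmidt norm. Let $\psi_k$ be the sum of the components of degree at most $k$. Put $A_k=E\psi_k^2=a_0+\dots+a_k$, so that $A_k\le E\psi(Y)^2$.

Fix $k<D$, and let $p$ be a polynomial of degree at most $k$. Since $p(Y)$ has degree at most $k$ in $W$, we have $E\psi_kp(Y)=E\psi(Y)p(Y)=0$. With $\tilde p(x)=Ep(x+W)$, it follows that
$$A_k\le E(\psi_k-p(Y))^2=\sum_{j\le k}\frac{E\|\nabla^j(u-\tilde p)(U)\|^2}{j!}. \tag{4}$$

The map $p\mapsto\tilde p$ is a bijection on polynomials of degree at most $k$. Choosing the coefficients of $\tilde p$ from the top degree down, we can arrange that $E\nabla^j(u-\tilde p)(U)=0$ for every $j\le k$. Repeated use of the Poincaré inequality then gives
$$E\|\nabla^j(u-\tilde p)(U)\|^2\le\rho^{k+1-j}E\|\nabla^{k+1}u(U)\|^2=\rho^{k+1-j}(k+1)!\,a_{k+1}.$$

Put $x=(k+1)\rho$. If $x<1$, then (4) and $(k+1)!/j!\le(k+1)^{k+1-j}$ give $A_k\le a_{k+1}x/(1-x)$. Equivalently,
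$$A_k\le(k+1)\rho\,A_{k+1}.$$
This last inequality is trivial if $x\ge1$. Iterating it yields
$$Eu(U)^2=A_0\le D!\,\rho^D\,E\psi(Y)^2 .$$

Now let $\psi(Y)$ be $E[\varphi(U)\mid Y]$ minus its projection onto polynomials of degree less than $D$. Then $Eu(U)=0$, and
$$E\psi(Y)^2=E\varphi(U)\psi(Y)=\mathrm{Cov}(\varphi(U),u(U))\le\big(\mathrm{Var}\,\varphi(U)\cdot D!\rho^DE\psi(Y)^2\big)^{1/2}.$$
The lemma follows. $\square$

### *Proof of Proposition 3.2*

Fix $0<t\le1$. For a map $b:\mathbb R^q\to\mathbb R^q$, put
$$\mathcal R(b)=E\|U-b(\sqrt tU+W)\|^2 .$$
Let $m_t$ minimize $\mathcal R$ over all maps, and let $b_t$ minimize it over polynomial maps of degree less than $D$. Define $\mathcal R',m_t',b_t'$ from $U'$ in the same way. Lemma 3.1, applied to $\sqrt tU$ and to each coordinate, gives
$$\mathcal R(b_t)-\mathcal R(m_t)\le q2^{-D},\qquad\mathcal R'(b_t')-\mathcal R'(m_t')\le q2^{-D}. \tag{5}$$

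We next bound the coefficients of $b_t$. As a projection of $U$, it has mean square at most $r^2$. Hence there is a point $x$ with $\|x\|^2+E\|b_t(\sqrt tx+W)\|^2\le2r^2$. In the orthonormal Hermite basis centered at $\sqrt tx$, all coefficients of $b_t$ are therefore at most $2r$ in absolute value. There are at most $(q+1)^D$ basis polynomials, and the absolute monomial coefficients of each sum to at most $D^D(1+2r)^D$. The same holds for $b_t'$.

Expand the square in $\mathcal R$ and integrate out $W$, whose relevant moments are at most $(2D)^D$. What remains is a linear combination of moments of $U$ of order at most $2D$. Thus
$$|\mathcal R(b)-\mathcal R'(b)|\le B\Delta\quad\text{for }b\in\{b_t,b_t'\},\qquad B=(2qrD)^{C_0D}.$$
Since $\mathcal R(b_t)\le\mathcal R(b_t')$, we obtain $\mathcal R'(b_t)\le\mathcal R'(b_t')+2B\Delta$. Excess risk equals mean square distance from the conditional mean. So, by (5), the single polynomial $b_t$ satisfies both
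$$E\|(m_t-b_t)(\sqrt tU+W)\|^2\le\kappa\quad\text{and}\quad E\|(m_t'-b_t)(\sqrt tU'+W)\|^2\le\kappa, \tag{6}$$
where $\kappa=q2^{-D}+2B\Delta$.

Let $\mathbb P$ be the law of $Z_t=tU+W_t$, $0\le t\le1$, where $W_t$ is an independent Brownian motion. Define $\mathbb P'$ from $U'$. In its own filtration $Z$ has drift $m_t(Z_t/\sqrt t)$, and its density with respect to Wiener measure is the corresponding Girsanov exponential [18, Chapter 7].

Let $\bar b_t$ be the projection of $b_t$ onto a large ball, and let $\mathbb Q$ be the Girsanov law with the bounded drift $\bar b_t(Z_t/\sqrt t)$. Then
$$\mathrm{KL}(\mathbb P\,\|\,\mathbb Q)=\frac12\int_0^1E\|(m_t-\bar b_t)(\sqrt tU+W)\|^2\,dt,$$
and similarly for $\mathbb P'$. As the ball grows, dominated convergence and (6) show that both divergences have limits at most $\kappa/2$. Pinsker's inequality and the triangle inequality give $\mathrm{TV}(\mathbb P,\mathbb P')\le\sqrt\kappa$. Taking the marginal at $t=1$ completes the proof. $\square$

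### *Proof of Proposition 3.3*

Suppose first that $\Lambda\le d$. For $f\in\mathcal F$, put $g=(h_k,f/\sqrt{1-s})$. After a fixed rescaling, $Q_f(z,\cdot)$ is the law of $g(z+\sqrt sV)+W$ in $\mathbb R^{2d}$. The vector $g(z+\sqrt sV)$ has Poincaré constant $3L^2s\le1/(2D)$, and its moments are $P_s(g^\alpha)(z)$.

We have $\|g(x)\|\le C(R+\|x\|)$. Let $K$ be the ball of radius $2R\theta^{-3/2}$ about the origin, so that $\nu(K^c)\le\theta^2/4$. For $z\in K$, Proposition 3.2 applies with $q=2d$ and $r=e^{C\ell}$. Since $X$ satisfies LSI($2c$), we also have
$$(E\|X\|^{8D})^{1/(8D)}\le R/\sqrt\theta+\sqrt d+C_0\sqrt{cD}\le e^{C\ell}.$$

As $D\le C\ell$, we can choose $B$, independent of $f$ and $\nu$ and with $\log B\le C\ell^2$, that exceeds each of the following:

- the factor $(2qrD)^{C_0D}$ in Proposition 3.2;
- the number of multi-indices with $|\alpha|\le2D$;
- the norms $\|g(X)^\alpha\|_{L^4}$ for all such $\alpha$.

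Put $\eta=\theta^4/(16B^3)$. Let $e_1,\dots,e_N$ be an orthonormal basis of the space $\mathcal V$ in Lemma A.2. Then
$$\log N\le C\cdot\Lambda\ell\cdot\ell\cdot\ell^2=C\Lambda\ell^4 .$$
Let $[g^\alpha]$ denote $g^\alpha$ truncated at $\pm B/\eta$. The fourth moment bound gives $\|g^\alpha-[g^\alpha]\|_{L^2(\nu*\gamma_s)}\le\eta B$. Define
$$\Phi=\big(e_i(S)\,[g(X)^\alpha]\big)_{i\le N,\ |\alpha|\le2D},$$
padded with zeros. Then $E\|\Phi\|^2\le NB^3/\eta^2$. Take $M$ to be an integer upper bound on this quantity, uniform in $\nu$, with $\log M\le C\Lambda\ell^4$. This gives (i).

The entries of $\mu(f)$ are the coefficients of the projections of $P_s[g^\alpha]$ onto $\mathcal V$. If $\|\mu(f)-\mu(\tilde f)\|\le1/M$, then truncation and projection each cost at most $\eta B$ for each of the two maps. Hence
$$\|P_s(g^\alpha)-P_s(\tilde g^\alpha)\|_{L^2(\nu)}\le4\eta B+1/M\le5\eta B .$$
The largest moment discrepancy $\Delta(z)$ therefore satisfies $\int\Delta\,d\nu\le5\eta B^2$. Proposition 3.2 and Jensen's inequality give
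$$\int\mathrm{TV}(Q_f,Q_{\tilde f})\,d\nu\le\frac{\theta^2}4+\Big(\frac{\theta^4}{16}+5\eta B^3\Big)^{1/2}\le\theta^2 .$$

If $\Lambda>d$, we use a grid instead. There are $N\le e^{Cd\ell}$ disjoint cubes $K_i$, each of diameter $\theta^2/(6(1+L))$, whose union contains $X$ with probability at least $1-\theta^2/3$. Put $\Phi=(f(X)1\{X\in K_i\})_{i\le N}$. Comparing shifted Gaussian laws, and using that $f-\tilde f$ is $2L$-Lipschitz, we get
$$\int\mathrm{TV}(Q_f,Q_{\tilde f})\,d\nu\le E\min\big(1,\|f(X)-\tilde f(X)\|\big)\le\frac{2\theta^2}3+\sqrt N\,\|\mu(f)-\mu(\tilde f)\| .$$
Both claims now hold with $\log M\le Cd\ell$. $\square$

### *Proof of Theorem 3.4*

Consider all sequences $\mathbf f=(f_1,\dots,f_T)$ satisfying A1 and A2. Let $P_k^{\mathbf f}$ be the law of the path $(S_0,Y_0,S_1,\dots,Y_{k-1},S_k)$. Then $P_{k+1}^{\mathbf f}=P_k^{\mathbf f}\otimes Q_{f_{k+1}}$, and the law of $S_k$ belongs to $\mathcal N$.

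*Step 1: a cover.* We partition the models successively for $k=0,\dots,T$. A direct use of the triangle inequality would double the error at each stage. To avoid this, each cell at stage $k$ carries a representative $\mathbf f^*$ and a measure $\lambda\ge0$ on paths, with
$$\lambda\le P_k^{\mathbf f^*},\qquad|\lambda|\ge1-k^2\theta,\qquad|(\lambda-P_k^{\mathbf f})_+|\le k\theta\ \text{ for all }\mathbf f\text{ in the cell}. \tag{7}$$
At stage zero there is one cell, and $\lambda$ is the law of $S_0$.

To refine a cell, let $\nu$ be the law of $S_k$ under its representative, and apply Proposition 3.3. The vectors $\mu(f_{k+1})$ lie in a ball of radius $\sqrt M$ in $\mathbb R^M$. Divide this ball into at most $(5M^2)^M$ sets of diameter at most $1/M$, and divide the cell accordingly. In each nonempty subcell choose a new representative $\tilde{\mathbf f}$.

The $S_k$-marginal of $\lambda$ is at most $\nu$. So, for every $\mathbf f$ in the subcell,
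$$\big|(\lambda\otimes Q_{\tilde f_{k+1}}-P_{k+1}^{\mathbf f})_+\big|\le\int\mathrm{TV}(Q_{\tilde f_{k+1}},Q_{f_{k+1}})\,d\nu+|(\lambda-P_k^{\mathbf f})_+|\le(k+1)\theta . \tag{8}$$
Give the subcell the measure $(\lambda\otimes Q_{\tilde f_{k+1}})\wedge P_{k+1}^{\tilde{\mathbf f}}$. By (8) with $\mathbf f=\tilde{\mathbf f}$, its mass is at least $|\lambda|-(k+1)\theta$. Thus (7) holds at stage $k+1$.

At stage $T$ there are $J$ cells, with $\log J\le TM\log(5M^2)$. By (7), each model and its representative satisfy
$$\mathrm{TV}(P_T^{\mathbf f},P_T^{\mathbf f^*})\le1-|\lambda\wedge P_T^{\mathbf f}|\le2T^2\theta .$$
The vector $(Y_1,\dots,Y_k,X_k)$ is obtained from the path up to $S_k$ by a kernel that does not depend on $\mathbf f$. The same bound therefore holds for its law, for every $k\le T$.

*Step 2: selection.* For each $k$ and each pair of representatives, choose an event that attains the total variation distance between their laws of $(Y_1,\dots,Y_k,X_k)$. There are at most $TJ^2$ such events. Select the representative whose probabilities for these events are closest, in maximum norm, to the ensemble frequencies.

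Let $\Delta$ be the largest deviation of those frequencies from the true probabilities. Hoeffding's inequality gives
$$E\Delta\le\big(\log(2TJ^2)/(2n)\big)^{1/2},$$
which is at most $\delta/8$ under (3). The representative of the true model fits the frequencies to within $2T^2\theta+\Delta$, and so the selected model does too. These two models are then within $4T^2\theta+2\Delta$ in total variation, for every $k$. Hence the selected model is within $6T^2\theta+2\Delta$ of the truth.

*Step 3: conditioning.* Nonzero finite measures $\sigma,\lambda\ge0$ satisfy
$$|\sigma|\;\mathrm{TV}\big(\sigma/|\sigma|,\lambda/|\lambda|\big)\le|\sigma-\lambda| . \tag{9}$$
Apply this to the two unnormalized filters and integrate over the data. We obtain
$$E\,\mathrm{TV}(\hat\pi_k,\pi_k)\le12T^2\theta+4E\Delta\le\delta .\qquad\square$$

### *Proof of Theorem 3.6*

The choices in the algorithm can be made from countable dense subsets of $\mathcal N$ (in total variation) and of $\mu(\mathcal F)$. They can therefore be made measurably.

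For $y=(y_0,\dots,y_{k-1})$, define the measure $\sigma_k=\sigma_k(y)$ by
$$P\big((Y_0,\dots,Y_{k-1})\in dy,\ S_k\in\cdot\big)=\sigma_k(y)\,dy .$$
By A2′, the normalized measure $\sigma_k/|\sigma_k|$ satisfies LSI($c$) for almost every $y$. Regard $\lambda_k$ as a function of $y$ and of the ensemble draws. With $E$ denoting expectation over the draws, put
$$a_k=E\int|(\lambda_k-\sigma_k)_+|\,dy,\qquad w_k=E\int|\lambda_k|\,dy .$$
Then $a_0=0$, $w_0=1$ and $w_k\le1$.

By Chebyshev's inequality, the average in step 2 is within distance less than $1/(2M)$ of $\mu(f_{k+1})$, except with probability at most $4M^3/n\le\theta^2$. Conditionally on the past, Proposition 3.3 then gives $E\int\mathrm{TV}(Q_{\hat f},Q_{f_{k+1}})\,d\nu\le2\theta^2$. Since $\lambda_k'\le\lambda_k$ and $\lambda_k'\le|\lambda_k|\nu/\theta$, the argument of (8) gives
$$a_{k+1}\le a_k+2\theta .$$

Only step 1 loses mass. For each $y$, there are three cases.

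- If $|\lambda_k|<\theta|\sigma_k|$, the loss is at most $\theta|\sigma_k|$.
- If $\sigma_k/|\sigma_k|$ has second moment above $R^2/\theta$, the loss is at most $|\sigma_k|+|(\lambda_k-\sigma_k)_+|$. By Markov's inequality, the integral of $|\sigma_k|$ over such $y$ is at most $\theta$.
- Otherwise $\sigma_k/|\sigma_k|$ is a candidate in step 1, and it retains at least $\lambda_k\wedge\sigma_k$. The loss is then at most $|(\lambda_k-\sigma_k)_+|+\theta|\lambda_k|$.

Hence $w_{k+1}\ge w_k-a_k-3\theta$. It follows that $a_k\le2k\theta$ and $1-w_k\le k(k+2)\theta$. Therefore
$$E\int|\lambda_k-\sigma_k|\,dy=2a_k+1-w_k\le7T^2\theta\le\delta .$$
Passing from $S_k$ to $(X_k,Y_k)$ does not increase this quantity. Inequality (9), which remains valid for $\lambda=0$ with any choice of output, completes the proof. $\square$

### *Proof of Theorem 4.1*

Put $w=\min(\Lambda,d)$, and define
$$m=\lceil20\log(nd)\rceil,\qquad b=\lceil(wm\log d)^{1/2}\rceil,\qquad a=\big(w/(128b)\big)^{1/2}.$$
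Then $m\log d=o(b)$, $b=o(w)$ and $a\to\infty$. Divide the $d$ coordinates into blocks of sizes $b_j\in[b,2b)$. For $u\in\mathbb R^m$, define the unit vector
$$\Psi(u)=\bigotimes_{i=1}^m(\cos u_i,\sin u_i)\in\mathbb R^{2^m}.$$

Let $G_j$ be independent $b_j\times2^m$ matrices with *iid* $N(0,1)$ entries. Define block $j$ of $f_1(x)$ to be $aG_j\Psi(u_j)$, where $u_j$ consists of the first $m$ coordinates of block $j$ of $x/\sqrt\Lambda$. At $x=X_0$, the vectors $u_j$ are independent $N(0,I_m)$.

*Step 1: the Lipschitz constant.* The Jacobian $\nabla\Psi(u)$ has orthonormal columns, so $G_j\nabla\Psi(u)$ is a $b_j\times m$ standard Gaussian matrix. Its operator norm exceeds $4\sqrt{b_j}$ with probability at most $e^{-2b_j}$. Take a grid on the torus with $7m$ equally spaced points per coordinate. Since $d(7m)^me^{-2b}\to0$, with probability tending to one the norm bound holds at all grid points in all blocks. Call such matrices *good*.

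Let $\Gamma_j=\sup_u\|G_j\nabla\Psi(u)\|_{\rm op}$. Differentiating $\Psi$ in a coordinate is the same as shifting that coordinate by $\pi/2$. Therefore
$$\|G_j\nabla\Psi(u)-G_j\nabla\Psi(u')\|_{\rm op}\le\Gamma_j\|u-u'\|_1,\qquad\|G_j\Psi(u)\|\le\Gamma_j .$$
Every point is within $\ell^1$-distance $1/2$ of the grid, so good matrices have $\Gamma_j\le8\sqrt{b_j}$. Hence $a\Gamma_j\le\sqrt w$. It follows that $f_1$ is 1-Lipschitz and that $\sup\|f_1\|\le d$.

*Step 2: the Bayes error.* Fix good matrices. A grid with $7d^2$ points per coordinate gives a 1-net of the range of each block of $f_1$, with at most $(7d^2)^m$ points. The vector $Y_1/\beta$ equals $F=f_1(X_0)$ plus independent $N(0,(1+\beta^{-2})I_d)$ noise. In each block, let $\hat F_j$ be the net point closest to the data, and let $F_j^*$ be the net point closest to $F_j$.

Comparing the two squared distances to the data gives
$$\|\hat F_j-F_j\|^2\le1+2(1+\beta^{-2})^{1/2}\,\|\hat F_j-F_j^*\|\,H_j .$$
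Here, conditionally on $X_0$, the variable $H_j$ is a maximum of at most $(7d^2)^m$ absolute values of standard normal variables. Hence $E\|\hat F_j-F_j\|^2=O(m\log d)=o(b)$, and so $E\|\hat F-F\|^2=o(d)$.

If $X_0$ were known, the optimal estimator would be $\bar X=(F+\beta Y_1)/(1+\beta^2)$, with error $N(0,(1+\beta^2)^{-1}I_d)$. Replacing $F$ by $\hat F$ shows that $\bar X$ is within $o(d)$ in mean square of a function of $Y_1$. Since $E(X_1\mid Y_1)=E(\bar X\mid Y_1)$, we get $E\|\bar X-E(X_1\mid Y_1)\|^2=o(d)$. This proves the first claim for every sequence of good matrices.

*Step 3: the evaluations are uninformative.* Now let the matrices be random and unconditioned, and call the resulting law $P$. The vectors $\zeta_j=G_j\Psi(u_j)$ form a vector $\zeta\sim N(0,I_d)$ independent of $u=(u_j)$, and $X_1=a\zeta+\xi_1$. Define $P_0$ by keeping the law of $(u,\zeta,X_1,Y_1)$, but answering the procedure's evaluations with Gaussian matrices $G_j$ independent of these variables.

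One evaluation, with its Jacobian, reveals the action of each $G_j$ on $m+1$ vectors. Let $\Pi_j$ be the projection onto the span of all vectors queried in block $j$. Its rank is at most $n(m+1)\le nd$. Put
$$\kappa_j=\|\Pi_j\Psi(u_j)\|^2,\qquad v_j=G_j\Pi_j\Psi(u_j).$$

Fix $u$, the input data and the procedure's random seed, and run the procedure on unconditioned Gaussian matrices. Given the answers, the matrices remain independent and standard Gaussian on the unqueried subspaces. So the vectors $G_j\Psi(u_j)$ are conditionally independent, with laws $N(v_j,(1-\kappa_j)I)$.

The law $P$ differs from $P_0$ by conditioning these vectors to equal $\zeta_j$, and $(\zeta,Y_1)$ has a joint density. Bayes' formula therefore gives the likelihood ratio for $(u,\zeta,X_1,Y_1)$ together with the seed and the answers. On $\{\max_j\kappa_j<1\}$ it is
$$\frac{dP}{dP_0}=\prod_j(1-\kappa_j)^{-b_j/2}\exp\Big(\frac{\|\zeta_j\|^2}2-\frac{\|\zeta_j-v_j\|^2}{2(1-\kappa_j)}\Big). \tag{10}$$

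Under $P_0$, the vector $u$ is independent of the queries and answers, and
$$\|E\Psi(u_j)\Psi(u_j)^T\|_{\rm op}=\Big(\frac{1+e^{-2}}2\Big)^m\le e^{-m/2}\le(nd)^{-10}.$$
After Gram–Schmidt orthogonalization of the queries, the answers are *iid* standard Gaussian vectors. Thus $E_0\|G_j\Pi_j\|^2\le nd\,b_j$ in Hilbert–Schmidt norm. It follows that
$$E_0\sum_j\kappa_j\le d^{-8},\qquad E_0\sum_j\|v_j\|^2\le d^{-8}.$$
Since $\|\zeta\|^2=O_p(d)$, the ratio (10) tends to one in $P_0$-probability. The total variation distance between the two laws therefore tends to zero.

*Step 4: the error of the procedure.* Under $P_0$ we have $X_1\sim N(0,(1+a^2)I_d)$, and the answers are conditionally independent of $X_1$ given $Y_1$. Given everything the procedure sees, $X_1$ is Gaussian with covariance $\tau I_d$, where
$$\tau=\big(\beta^2+(1+a^2)^{-1}\big)^{-1}\to\beta^{-2}.$$
Among balls of a given radius, the one centered at the mean has the largest probability. Hence
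$$P_0\big(\|X_1-\hat X\|^2\le(1-d^{-1/4})\tau d\big)\le P\big(\chi_d^2\le d-d^{3/4}\big)\to0 .$$
By Step 3 the same holds under $P$. The matrices are good with probability tending to one, so averaging yields a sequence of good matrices for which this probability tends to zero. $\square$

### *Proof of Corollary 4.2*

These models satisfy A1, with Lipschitz constant $\max(L,1)$ and $\log R=O(\log(dT\Lambda_T))$. They satisfy A2 with (2). One simulation uses $T$ evaluations, so Theorem 3.4 gives all three upper bounds.

For $L\ge1$, take $f_k(x)=Lx$ and $h_k=0$ for $k<T$. Then $X_{T-1}\sim N(0,\Lambda_TI_d)$, and we apply Theorem 4.1 to the last step with $\beta=1$.

Suppose that $E\,\mathrm{TV}(\hat\pi_T,\pi_T)\le1/4$ for all models. Among open balls of squared radius $3d/4$, let $\hat X$ be the center of one whose $\hat\pi_T$-mass is within $1/10$ of the supremum. For the models of Theorem 4.1, the ball centered at the posterior mean has $\pi_T$-mass tending to one in probability. Therefore
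$$P\big(\|X_T-\hat X\|^2\le3d/4\big)\ge1-2\cdot\tfrac14-\tfrac1{10}-o(1).$$
This contradicts Theorem 4.1 along any subsequence with $\log n^*\le\min(\Lambda_T,d)/\log^2d$. Finally, $\Lambda_T=d^{t+o(1)}$ in (ii), and $\Lambda_T=d^{2t+o(1)}$ in (iii). $\square$

### *Proof of Lemma A.1*

By approximation, take $\varphi$ smooth, bounded above and away from zero, and with bounded derivatives. For $0\le t\le s$, put
$$\nu_t=\nu*\gamma_t,\qquad\varphi_t=P_{s-t}\varphi,\qquad q=q(t)=1+u\,\frac{c+s}{c+t}.$$
Then $q'=-(q-1)/(c+t)$. The heat equation gives
$$\Big(\int\varphi_t^q\,d\nu_t\Big)\frac d{dt}\log\|\varphi_t\|_{L^q(\nu_t)}=\frac{q'}{q^2}\,\mathrm{Ent}_{\nu_t}(\varphi_t^q)+\frac{q-1}2\int\varphi_t^{q-2}\|\nabla\varphi_t\|^2\,d\nu_t .$$
The law $\nu_t$ satisfies LSI($c+t$). Applying this to $\varphi_t^{q/2}$ shows that the right side is nonnegative. Comparing $t=0$ with $t=s$ proves the lemma. $\square$

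### *Proof of Lemma A.2*

Let $p$ be the density of $\nu*\gamma_s$. Regard $P_s$ as an operator $A:L^2(p)\to L^2(\nu)$, with kernel $a(z,x)=\gamma_s(x-z)/p(x)$.

Let $X\sim p$, and let $V\sim N(0,I_d)$ be independent of $X$. Since $p$ satisfies LSI($2c$),
$$Ee^{\|X-EX\|^2/(8c)}=Ee^{\langle X-EX,V\rangle/\sqrt{4c}}\le Ee^{\|V\|^2/4}=2^{d/2}.$$
The Cauchy–Schwarz inequality then gives $\int\sqrt p\le(16\pi c)^{d/4}$. Hence
$$\iint a^{3/2}\,d\nu\,dp\le(2\pi s)^{-d/4}\int\sqrt p\le e^K,\qquad K=\frac d4\log\frac{8c}s .$$
Put $u=1/(2K+2)$. Jensen's inequality under the probability measure $a\,d\nu\,dp$ gives $\iint a^{1+u}\,d\nu\,dp\le e^{2uK}\le e$.

The adjoint $A^*$ is a conditional expectation, so it contracts every $L^q$ norm. Let
$$j=\big\lceil\log(1/u)/\log(1+s/c)\big\rceil .$$
By Lemma A.1, both $(AA^*)^j$ and $(A^*A)^j$ are contractions from $L^{1+u}$ to $L^2$. By Minkowski's integral inequality, so is their tensor product.

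Applied to $a$, this tensor product gives the kernel of $(AA^*)^{2j}A$. That operator thus has Hilbert–Schmidt norm at most $e$. It follows that $A$ is compact, and that its singular values satisfy $\sum_i\sigma_i^{8j+2}\le e^2$. At most $e^2\eta^{-8j-2}$ of them exceed $\eta$. Let $\mathcal V$ be spanned by the corresponding singular functions in $L^2(\nu)$. Since $j\le C_0(c/s)\log(2dc/s)$, the lemma follows. $\square$
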